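# Sharp width and rigidity of bands with positive Ricci curvature in all dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu proved that a three-dimensional overtorical band with $\sec\ge1$, or with $\mathrm{Ric}\ge2$, has width at most $\pi/2$. We prove the sharp bound $\pi/(n-1)$ in every dimension $n\ge3$, assuming only that the $n-1$ smallest Ricci eigenvalues have sum at least $(n-1)^2$. We also determine all cases of equality, for open incomplete bands as well as compact ones. Under $\mathrm{Ric}\ge n-1$, the extremal overtorical bands form an explicit family of multiply warped products. The proof uses smooth graphs and a duality argument in place of $\mu$-bubbles.

## 1. Introduction

### Known results

Gromov [G1] proved that an overtorical $n$-dimensional band with scalar curvature $R\ge n(n-1)$ has width at most $2\pi/n$. Extensions and rigidity results for scalar curvature appear in [Ce, Ze, CZ, R, J].

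Zhu [Zh, Theorem 1.4] considered an open orientable $3$-manifold with $\sec\ge1$ and a smooth proper surjection $\phi$ onto $(-1,1)$ with non-spherical fibre class. He proved $\operatorname{Lip}\phi\ge4/\pi$, with equality only for quotients of one doubly warped product. He also proved the inequality for $\mathrm{Ric}\ge2$. Ge [Ge] gave another approach for sectional curvature.

Hirsch, Kazaras, Khuri and Zhang [HKKZ, Main Theorems B and C] weakened the hypothesis in dimension three: it suffices that the two smallest Ricci eigenvalues have sum at least $4$. Under $\mathrm{Ric}\ge2$ they found a one-parameter family of extremals, correcting the rigidity statement of [Zh, Theorem 5.1]. They showed by example that their weaker hypothesis allows further extremals.

Chai and Sun [CS1, CS2] proved width estimates for torical bands under spectral Ricci bounds, with rigidity in dimension three. Their method uses smooth $\mu$-bubbles, which are available for $n\le7$.

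### Definitions

Throughout, $n\ge3$ and $m=n-1$. A *band* is a connected oriented $n$-manifold $M$ of one of two kinds:

* *compact*, with $\partial M=\partial_-M\sqcup\partial_+M$, where both parts are nonempty unions of components;
* *open*, without boundary and equipped with a proper continuous surjection $\phi:M\to(-1,1)$.

The width of a compact Riemannian band is $\operatorname{dist}(\partial_-M,\partial_+M)$. "Near the lower end" means near $\partial_-M$, or where $\phi$ is sufficiently close to $-1$. The upper end is treated likewise.

A *subband* is a set $N=\{a_-\le F\le a_+\}$, where $F\in C^\infty(M)$ has regular values $a_-<a_+$, with $F<a_-$ near the lower end and $F>a_+$ near the upper end. It is compact, but may be disconnected. We call the hypersurfaces $\partial_\pm N=F^{-1}(a_\pm)$ *cross-sections*. A band is *overtorical* if some map $M\to T^m$ has nonzero degree on cross-sections.

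**Definition.** A band $M$ is *narrow* if there is $D<\infty$ such that every metric with $R\ge1$ on every subband has width at most $D$.

Narrowness does not depend on a metric on $M$. Overtorical bands are narrow. So are the $3$-manifolds in Zhu's theorem, and spin bands with an index obstruction (see §2).

### Results

**Theorem A.** *Let $(M^n,g)$ be a narrow band, $n\ge3$. Suppose that at each point the $n-1$ smallest eigenvalues of $\mathrm{Ric}$ have sum at least $(n-1)^2$. This holds in particular if $\mathrm{Ric}\ge n-1$.*

**(a)** *If $M$ is compact, then $\operatorname{width}(M,g)<\pi/(n-1)$. If $M$ is open, then*
$$\operatorname{Lip}\phi\ \ge\ \frac{2(n-1)}{\pi}.\tag{1}$$
*Both constants are optimal for every $n$, even among Einstein metrics with $\mathrm{Ric}=n-1$.*

**(b)** *Let $M$ be open with $\mathrm{Ric}\ge n-1$, and suppose that $M$ is overtorical or $n=3$. Equality holds in (1) if and only if $(M,g)$ is the quotient of $(-\frac{\pi}{2m},\frac{\pi}{2m})\times\mathbb R^m$ by a lattice of $\mathbb R^m$, with $\phi=2mt/\pi$ and*
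$$g=dt^2+\cos^{2/m}(mt)\sum_{i=1}^m\tan^{2k_i}\!\Big(\frac\pi4+\frac{mt}2\Big)\,dx_i^2,\qquad \sum k_i=0,\quad\sum k_i^2\le\frac{m-1}m.\tag{2}$$

**(c)** *If $\sec\ge1$, equality in (1) forces $n=3$ and $k=(\frac12,-\frac12)$ up to order. This is Zhu's model.*

Theorem A comes from the case $\theta=1$ of a theorem that interpolates between Gromov's estimate and Zhu's. Fix $\theta\in[0,1]$ and consider the condition
$$R-\theta\,\mathrm{Ric}(e,e)\ge m(n-\theta)\quad\text{for all unit vectors }e.\tag{$\ast_\theta$}$$
For $\theta=1$ this is the hypothesis of Theorem A. Put
$$\omega=\frac{n-\theta}{2-\theta},\qquad \ell=\frac{\pi}{2\omega},\qquad \eta(t)=-m\tan(\omega t).$$
Shape operators are $A=\nabla\nu$, and $H=\operatorname{tr}A$. On boundaries we use the outward normal.

**Theorem B.** *Let $(M,g)$ be a narrow band satisfying $(\ast_\theta)$. Let $\rho$ be a $1$-Lipschitz function such that one of the following holds.*

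* **(O)** *$M$ is open and $\rho=\ell\phi$. In this case set $t_\pm=\pm\ell$.*
* **(C)** *$M$ is compact and $\rho:M\to[t_-,t_+]$, where $-\ell<t_-<t_+<\ell$. On $\partial_\pm M$ we have $\rho=t_\pm$ and $H_{\partial M}\ge\pm\eta(t_\pm)$.*

*Then the interior of $M$ is isometric to $((t_-,t_+)\times\Sigma,\ dt^2+g_t)$ with $\rho=t$. Here $\Sigma$ is closed and connected, every $g_t$ is Ricci-flat, and the slice at $t$ has mean curvature $\eta(t)$. Moreover:*

1. *If $\theta<1$, then $g_t=\cos^{2/\omega}(\omega t)\,g_*$ for a fixed metric $g_*$.*
2. *If $\theta=1$, the trace-free shape operator $B$ of the slices satisfies*
$$\operatorname{div}_{g_t}B=0,\qquad \partial_tB+\eta B+\Big(\frac{m(m-1)}{\cos^2(mt)}-|B|^2\Big)\mathrm{Id}\ \ge\ 0.\tag{3}$$

*Conversely, every metric with these properties satisfies $(\ast_\theta)$.*

*If $M$ is overtorical or $n=3$, then $\Sigma$ is a torus and $g_t=\sum G_{ij}(t)\,dx_idx_j$ in fixed linear coordinates.*

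**Corollary C.** *Let $(M,g)$ be a narrow band satisfying $(\ast_\theta)$. If $M$ is open, then $\operatorname{Lip}\phi\ge1/\ell$. If $M$ is compact and $H_{\partial M}\ge-m\tan\alpha_\pm$ on $\partial_\pm M$, where $|\alpha_\pm|<\pi/2$, then*
$$\operatorname{width}(M,g)\le\frac{2-\theta}{n-\theta}\,(\alpha_-+\alpha_+).$$
*The cases of equality are the metrics of Theorem B.*

**Corollary D.** *A two-sided immersed torus $T^{n-1}$ in an $n$-manifold satisfying $(\ast_1)$ has focal radius at most $\frac\pi{2(n-1)}$, and this bound is attained for every $n$. In the unit sphere $S^n$, such a torus has a principal curvature of absolute value at least $\cot\frac{\pi}{2(n-1)}$.*

The last bound is asymptotically twice the bound $\cot\frac\pi n$ given by Gromov's $2\pi/n$ inequality.

### What is new

* The sharp Ricci estimate holds with no restriction on the dimension. For $n\le7$ the inequality alone is accessible to $\mu$-bubbles (compare [Zh, §5] and [CS2, Theorem 1.17]), and we do not claim that case as new.
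* The equality case is determined for all $n\ge4$. The Ricci rigidity theorems cited above are three-dimensional.
* All extremals are characterized under the weak hypothesis $(\ast_1)$. This goes beyond [HKKZ] even for $n=3$.
* Any scalar curvature width bound for subbands, however crude, implies the sharp bound with rigidity for every $\theta\in[0,1]$.

We do not determine the best constant under $\sec\ge1$ for $n\ge4$.

### Method

In §3 we show that a band satisfying a strict curvature inequality contains subbands with arbitrarily wide metrics of scalar curvature at least $1$. In §4 we deduce that no first-order perturbation makes the inequality strict on a narrow band. The Hahn–Banach theorem then produces a measure. In §5 we show that this measure solves an elliptic system, which forces rigidity.

Several ideas are borrowed. The prescribed mean curvature function comes from Gromov's $\mu$-bubbles [G2]. The regularized graph equation and its gradient estimate follow Schoen and Yau [SY1]; Brendle and Wang [BW] use such an equation in arbitrary dimension. Our use of the Gauss equation extends [Zh, §5], and the reparametrization in §4 follows [Zh, Lemma 3.1]. The measure plays a role like that of a static potential in [Co].

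## 2. Preliminaries

The following bands are narrow. In each case one applies the cited width estimate to the components of a subband.

1. **Bands with $n\le7$ in which no cross-section admits positive scalar curvature.** A subband with $R\ge1$ and width greater than $2\pi$ contains a $\mu$-bubble, which is a cross-section admitting positive scalar curvature [G2, R]. For $n=3$ this covers the topological hypotheses of [Zh] and [HKKZ].

2. **Spin bands with an index obstruction, in any dimension.** The hypothesis is that the Dirac operator of a cross-section, twisted by the Mishchenko bundle of $M$, has nonzero index in $KO_{n-1}(C^*\pi_1M)$. By bordism invariance, every subband has a component that is a $\mathcal{KO}$-band. Such a band has width at most $2\pi$ if $R\ge1$ [Ze, §5]; see also [Ce]. This class includes $T^{n-1}\times[-1,1]$ and all spin overtorical bands.

3. **All overtorical bands.** Every subband has an overtorical component, whose width is at most $2\pi$ if $R\ge1$ [G1]. For non-spin bands with $n\ge9$ this rests on [SY2]; see also [J, Theorem A.4].

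The proofs below use only the definition of narrowness. One consequence is immediate: *no cross-section $\Sigma$ of a narrow band admits positive scalar curvature*. Otherwise a collar $\Sigma\times[0,1]$ would carry arbitrarily wide product metrics with $R\ge1$.

Set
$$\gamma=2-\theta\in[1,2],\qquad c=\frac{n-\theta}{m}=1+\frac{1-\theta}m.$$
Then
$$\gamma\eta'=-c\,(m^2+\eta^2).\tag{4}$$
Let $DM=\{X\in TM:|X|\le1\}$. Averaging $(\ast_\theta)$ over an orthonormal basis gives $R\ge mn\ge cm^2$. Taking convex combinations of this with $(\ast_\theta)$ gives
$$R-\theta\,\mathrm{Ric}(X,X)\ge cm^2\qquad\text{for all }X\in DM.\tag{5}$$
For smooth functions $h,f$, define a function on $DM$ by
$$
\begin{aligned}
Q_{g,h,f}(X)={}&R-\theta\,\mathrm{Ric}(X,X)+\big(1+(c-1)|X|\big)h^2+\gamma Xh\\
&-\gamma\big(\Delta f-\nabla^2f(X,X)-h\,Xf\big)-m|\nabla f|^2.
\end{aligned}
$$

## 3. Stretching a band

**Proposition 1.** *Let $N$ be a subband of a narrow band $M$, or $M$ itself if $M$ is compact. There is no smooth triple $(g,h,f)$ on $N$ such that*
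$$Q_{g,h,f}>0\ \text{ on }DN,\qquad H_{\partial N}>\pm h\ \text{ on }\partial_\pm N.$$

*Proof.* Suppose there is one. We construct arbitrarily wide subbands with $R\ge1$.

**Step 1: extension.** Extend $g,h,f$ smoothly to a closed $n$-manifold $\hat N\supset N$, for instance the double of $N$. Let $s$ be the signed distance to $\partial_+N$, negative in $N$. On $\partial_+N$ we have $\Delta s=H_{\partial N}$. Choose $r,\delta\in(0,\frac12)$ so that $s$ is smooth and
$$\Delta s>h+3\delta\quad\text{on the collar }\{|s|\le4r\}.\tag{6}$$
Let $\Lambda$ be the maximum of $|\Delta s|$ on this collar. By decreasing $h$ in $\{0<s<4r\}$, which preserves (6), we arrange that
$$h\le-1-r^{-1}-\Lambda\quad\text{on }\{r\le s\le3r\}.\tag{7}$$
Do the same with $-h$ in a disjoint collar of $\partial_-N$. We remain free to decrease $\delta$.

**Step 2: a smooth graph.** For $0<\tau\le1$, consider on $\hat N$ the equation
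$$\mathcal M_\tau v:=\operatorname{div}\frac{\nabla v}{\sqrt{\tau^2+|\nabla v|^2}}=h+v.\tag{8}$$
Given a solution, let $\Gamma\subset\hat N\times\mathbb R$ be the graph of $u=v/\tau$, and let $z$ be the coordinate on $\mathbb R$. Put
$$\Theta=(1+|\nabla u|^2)^{-1/2},\qquad X=\Theta\nabla u.$$
Then $(X,-\Theta)$ is a unit normal of $\Gamma$, its mean curvature is $H=h+v$, and its induced metric is $g_\Gamma=g+\tau^{-2}dv^2$.

Let $V$ be the tangential part of the parallel field $-\partial_z$. Then $|V|=|X|$ and $\nabla^\Gamma\Theta=AV$. Taking the divergence and using the Codazzi equation gives
$$\Delta_\Gamma\Theta=VH-\big(|A|^2+\mathrm{Ric}(X,X)\big)\Theta.$$
Since $V$ projects to $-\Theta X$, this reads
$$-\frac{\Delta_\Gamma\Theta}{\Theta}=|A|^2+\mathrm{Ric}(X,X)+Xh+Xv,\qquad Xv=\tau(\Theta^{-1}-\Theta)\ge0.\tag{9}$$
Evaluate (8) at the extrema of $v$, and (9) at a minimum of $\Theta$. This yields
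$$|v|\le\sup|h|,\qquad \Theta\ge\frac{\tau}{1+\sup|\mathrm{Ric}|+\sup|\nabla h|}.\tag{10}$$

These bounds also hold with $\lambda h$ in place of $h$ in (8), for $0\le\lambda\le1$. For fixed $\tau$ they make the equation uniformly elliptic. Higher estimates follow from [GT, Theorem 13.1] and Schauder theory. The linearization has the form $\operatorname{div}(\mathsf a\nabla\,\cdot\,)-1$ with $\mathsf a$ positive definite, so it is invertible. The continuity method, starting from $v=0$ at $\lambda=0$, gives a smooth solution of (8).

**Step 3: for small $\tau$, we have $\pm v>\delta$ on $\partial_\pm N$.** At an interior minimum of a difference $v-y$, ellipticity gives $\mathcal M_\tau v\ge\mathcal M_\tau y$.

First take $y=\tau\sqrt{r^2-(s-2r)^2}$ on $\{r\le s\le3r\}$. Then
$$\mathcal M_\tau y=-\operatorname{div}\Big(\frac{s-2r}{r}\nabla s\Big)\ge-r^{-1}-\Lambda.$$
The minimum of $v-y$ is interior, because $y$ has infinite inward slope at the boundary. At the minimum point, $v=\mathcal M_\tau v-h\ge1$ by (7). Since $y$ is largest on $\{s=2r\}$, it follows that $v\ge1$ on $\{s=2r\}$.

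Next fix a smooth function $\chi$ on $[-r,2r]$ with
$$\chi'>0,\qquad\chi(-r)<-\sup|h|,\qquad \chi(0)>\delta,\qquad\chi(2r)<2\delta.$$
As $\tau\to0$, $\mathcal M_\tau\chi(s)\to\Delta s$ uniformly. So (6) gives $\mathcal M_\tau\chi(s)>h+\chi(s)$ for small $\tau$. Hence $v-\chi(s)$ has no negative interior minimum in $\{-r\le s\le2r\}$. It is positive on the boundary of this set, so $v\ge\chi(0)>\delta$ on $\partial_+N$. The same argument applies to $(-v,-h)$ at $\partial_-N$.

Choose regular values $a_-\in(-\delta,-\delta/2)$ and $a_+\in(\delta/2,\delta)$ of $v$. Then $N_\tau=N\cap\{a_-\le v\le a_+\}$ is a subband of $M$.

**Step 4: scalar curvature.** The Gauss equation is $R_\Gamma=R-2\mathrm{Ric}(X,X)+H^2-|A|^2$. Together with (9), it gives
$$R_\Gamma-\gamma\frac{\Delta_\Gamma\Theta}{\Theta}\ge R-\theta\,\mathrm{Ric}(X,X)+H^2+(1-\theta)|A|^2+\gamma Xh.\tag{11}$$
Let $\tilde g=(\Theta e^f)^{\gamma/m}g_\Gamma$, with scalar curvature $\tilde R$. The conformal change formula gives
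$$
\begin{aligned}
(\Theta e^f)^{\gamma/m}\tilde R={}&R_\Gamma-\gamma\frac{\Delta_\Gamma\Theta}\Theta+\gamma|\nabla^\Gamma\log\Theta|^2-\gamma\Delta_\Gamma f\\
&-\frac{\gamma^2(m-1)}{4m}\,|\nabla^\Gamma(\log\Theta+f)|^2.
\end{aligned}
$$
Use $|Y_1+Y_2|^2\le\frac m{m-1}|Y_1|^2+m|Y_2|^2$ and $\gamma^2\le4$. The last term is then at least $-|\nabla^\Gamma\log\Theta|^2-m|\nabla f|^2$. Since $\gamma-1=1-\theta$,
$$(\Theta e^f)^{\gamma/m}\tilde R\ge R_\Gamma-\gamma\frac{\Delta_\Gamma\Theta}\Theta+(1-\theta)|\nabla^\Gamma\log\Theta|^2-\gamma\Delta_\Gamma f-m|\nabla f|^2.\tag{12}$$

Choose an orthonormal frame of $\Gamma$ with $V=|X|e_1$. Then $|\nabla^\Gamma\log\Theta|^2\ge|X|^2A_{11}^2/(1-|X|^2)$. By Cauchy–Schwarz,
$$|A|^2+|\nabla^\Gamma\log\Theta|^2\ge\frac{A_{11}^2}{1-|X|^2}+\sum_{i=2}^{n}A_{ii}^2\ge\frac{H^2}{m+1-|X|^2}\ge\frac{|X|}{m}H^2.\tag{13}$$
The last step uses $|X|(1+|X|)\le2\le m$.

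Finally, $\Delta_\Gamma f=\Delta f-\nabla^2f(X,X)-H\,Xf$. Combining (11)–(13) and substituting $H=h+v$, we obtain
$$(\Theta e^f)^{\gamma/m}\tilde R\ge Q_{g,h,f}(X)-C\delta\quad\text{on }N_\tau,$$
where $C$ depends only on the original data on $N$. Fix $\delta$ so that $C\delta<\frac12\min Q_{g,h,f}$. Since $\Theta\le1$, we get $\tilde R\ge c_1>0$ on $N_\tau$, with $c_1$ independent of $\tau$.

**Step 5: width.** Since $\gamma/m\le1$, we have $\Theta^{\gamma/m}\ge\Theta$. So (10) gives
$$\tilde g\ge c_2\tau\,g_\Gamma\ge c_2\tau^{-1}dv^2,$$
with $c_2>0$ independent of $\tau$. Thus $(N_\tau,c_1\tilde g)$ has scalar curvature at least $1$ and width at least $\delta\sqrt{c_1c_2/\tau}$. Letting $\tau\to0$ contradicts narrowness. ∎

## 4. The dual measure

Assume the hypotheses of Theorem B, and let $M^\circ$ be the interior of $M$. As functions on $M$, the symbols $\eta$ and $\eta'$ mean $\eta(\rho)$ and $\eta'(\rho)$.

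For $\xi=(\sigma,a,b,f)\in C_c^\infty(M^\circ)^4$, define a continuous compactly supported function on $DM$ by
$$
\begin{aligned}
L_\xi(X)={}&-(2m-\theta)\Delta\sigma+\theta(m-1)\nabla^2\sigma(X,X)-\big(2R-2\theta\,\mathrm{Ric}(X,X)+\gamma\eta'\big)\sigma\\
&+2c\eta\,(a+b\rho)+\gamma\,(Xa+\rho\,Xb+b)\\
&-\gamma\big(\Delta f-\nabla^2f(X,X)-\eta\,Xf\big).
\end{aligned}
$$
It is linear in $\xi$ and involves no derivative of $\rho$.

Fix $\beta\in C^\infty(\mathbb R)$ with $\beta(t_-)<0<\beta(t_+)$ and $\beta'(t_\pm)<0$. Set
$$w=-c\,(m^2+\eta^2)\,\beta'(\rho).$$
In case (C), $w>0$ on $\partial M$. In case (O), $w\to+\infty$ at infinity.

**Lemma 2.** *There is no $\xi$ with $L_\xi+w>0$ everywhere on $DM$.*

*Proof.* Suppose there is. For small $\varepsilon>0$, standard smoothing of Lipschitz functions gives a smooth $\rho_\varepsilon$ with $|\nabla\rho_\varepsilon|\le1$ and $\sup|\rho_\varepsilon-\rho|<\varepsilon^2$. Let $T=\rho_\varepsilon+\varepsilon\beta(\rho_\varepsilon)$. On $\{|T|<\ell\}$ define
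$$g_\varepsilon=e^{2\varepsilon\sigma}g,\qquad h_\varepsilon=\eta(T)+\varepsilon(a+b\rho_\varepsilon),\qquad Q_\varepsilon(X)=Q_{g_\varepsilon,h_\varepsilon,\varepsilon f}(e^{-\varepsilon\sigma}X).$$
Here $|X|_g\le1$, so $e^{-\varepsilon\sigma}X$ ranges over the unit ball of $g_\varepsilon$. We show that $(g_\varepsilon,h_\varepsilon,\varepsilon f)$ contradicts Proposition 1.

**Interior inequality.** Put $p=X\rho_\varepsilon$ and $E=m^2+\eta(T)^2$. Note that $0\le1-|X|\le1-p$. By (4) and (5), for small $\varepsilon$,
$$
\begin{aligned}
Q_{g,\eta(T),0}(X)&\ge cE-(c-1)(1-|X|)E-cE\big(1+\varepsilon\beta'(\rho_\varepsilon)\big)p\\
&\ge E\Big[\big(1+c\varepsilon\beta'(\rho_\varepsilon)\big)(1-p)-c\varepsilon\beta'(\rho_\varepsilon)\Big]\\
&\ge E\Big[\tfrac12(1-p)-c\varepsilon\beta'(\rho_\varepsilon)\Big].
\end{aligned}\tag{14}
$$

Fix a compact set $K\supset\operatorname{supp}\xi$ such that $\beta'(\rho_\varepsilon)<0$ outside $K$ for all small $\varepsilon$. In case (C), take $K=M$. Outside $K$, (14) gives $Q_\varepsilon>0$ wherever it is defined.

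On $K$ we have $T=\rho+O(\varepsilon)$, so $|T|$ stays away from $\ell$. The conformal change formulas give
$$
\begin{aligned}
R_{g_\varepsilon}&=R-2\varepsilon(\sigma R+m\Delta\sigma)+O(\varepsilon^2),\\
\mathrm{Ric}_{g_\varepsilon}&=\mathrm{Ric}-\varepsilon\big((m-1)\nabla^2\sigma+(\Delta\sigma)g\big)+O(\varepsilon^2).
\end{aligned}
$$
Also,
$$
\begin{aligned}
h_\varepsilon^2&=\eta(T)^2+2\varepsilon\eta\,(a+b\rho)+O(\varepsilon^2),\\
e^{-\varepsilon\sigma}Xh_\varepsilon&=X(\eta(T))+\varepsilon\big(-\sigma\eta'p+Xa+\rho\,Xb+bp\big)+O(\varepsilon^2).
\end{aligned}
$$
The errors are uniform on $K$, since no second derivative of $\rho_\varepsilon$ occurs. In the first-order terms of $Q_\varepsilon$, replace $p$ and $|X|$ by $1$. This costs $O(\varepsilon(1-p))$ and leaves exactly $\varepsilon L_\xi$. Together with (14), we get
$$Q_\varepsilon\ge\big(\tfrac12m^2-C\varepsilon\big)(1-p)+\varepsilon(L_\xi+w)-C\varepsilon^2\quad\text{over }K.$$
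By compactness, this is positive for small $\varepsilon$.

**Boundary inequality.** In case (C), take $N=M$. On $\partial_\pm M$ we have $T=t_\pm+\varepsilon\beta(t_\pm)+O(\varepsilon^2)$. Since $\eta$ is strictly decreasing, $\pm h_\varepsilon<\pm\eta(t_\pm)\le H_{\partial M}$ there. The metric is unchanged near $\partial M$.

In case (O), fix a small $\varepsilon$. Then $T>\ell$ near the upper end and $T<-\ell$ near the lower end. By Sard's theorem, after adding an arbitrarily small constant to $\rho_\varepsilon$, we may assume that $\pm\ell$ are regular values of $T$. Nearby level sets of $T$ then have bounded mean curvature, while $h_\varepsilon\to\mp\infty$ as $T\to\pm\ell$. So the subband $N=\{|T|\le\ell-r\}$ satisfies the boundary inequality for small $r>0$.

In both cases we contradict Proposition 1. ∎

**Lemma 3.** *There is a finite nonnegative Radon measure $\mu$ on $DM$, with positive mass over $M^\circ$, such that $\int L_\xi\,d\mu=0$ for all $\xi$.*

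*Proof.* Let $C_0(DM)$ be the Banach space of continuous functions vanishing at infinity. Consider
$$U=\{q\in C_0(DM):q+w>0\text{ everywhere}\}.$$
This set is nonempty and convex. It is open because $q+w$ attains its minimum. By Lemma 2, it is disjoint from the linear subspace $\{L_\xi\}$.

The Hahn–Banach and Riesz theorems give a finite signed Radon measure $\mu$ that annihilates every $L_\xi$ and is strictly positive on $U$. The set $U$ is stable under adding nonnegative elements of $C_0(DM)$, so $\mu\ge0$. This proves the lemma in case (O).

In case (C), $\lambda-w\in U$ for every constant $\lambda>0$, so $\int w\,d\mu\le0$. Since $w>0$ on $\partial M$, the measure is not concentrated over $\partial M$. ∎

## 5. Proof of Theorem B

Let $\psi$ be the measure on $M^\circ$ obtained by projecting $\mu$. Disintegrate $\mu$ over $M^\circ$ into probability measures $\mu_x$ on the unit balls of $T_xM$. Put $Y(x)=\int X\,d\mu_x$, so that $|Y|\le1$.

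**Step 1: $\psi$ has a positive continuous density.** Take $a=b=0$ and $f=-\theta(m-1)\sigma/\gamma$. The terms containing $\nabla^2\sigma(X,X)$ cancel, leaving
$$L_\xi=-\gamma m\,\Delta\sigma-\theta(m-1)\eta\,X\sigma-\big(2R-2\theta\,\mathrm{Ric}(X,X)+\gamma\eta'\big)\sigma.$$
Lemma 3 therefore gives, in the sense of distributions,
$$\Delta\psi=\operatorname{div}(\psi Z)-\zeta\psi,\tag{15}$$
with locally bounded Borel coefficients
$$Z=\frac{\theta(m-1)}{\gamma m}\,\eta Y,\qquad \zeta=\frac1{\gamma m}\int\big(2R-2\theta\,\mathrm{Ric}(X,X)+\gamma\eta'\big)\,d\mu_x.$$

Radon measures belong to $W^{-1/2,q}_{\rm loc}$ for $q>1$ close to $1$. Elliptic regularity for $\Delta$ thus gives $\psi\in W^{1/2,q}_{\rm loc}\subset L^q_{\rm loc}$. Whenever $\psi\in L^q_{\rm loc}$ with $1<q<\infty$, equation (15) gives $\psi\in W^{1,q}_{\rm loc}$. Iterating with the Sobolev embedding, we get $\psi\in W^{1,q}_{\rm loc}$ for all finite $q$.

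So $\psi$ is a locally Hölder continuous function, nonnegative and not identically zero. Harnack's inequality [GT, Theorem 8.20] and connectedness imply $\psi>0$ on $M^\circ$.

**Step 2: $\rho$ is a smooth distance function.** The variations in $a$ alone and in $b$ alone give
$$\int(2c\eta a+\gamma\,Ya)\,\psi=0,\qquad\int(2c\eta\rho b+\gamma\rho\,Yb+\gamma b)\,\psi=0.$$
Since $\psi$ is locally bounded, the first identity extends to compactly supported Lipschitz functions $a$. Take $a=b\rho$ and subtract the second identity. We find $\int b\,(Y\rho-1)\psi=0$ for all $b$. Thus
$$\int\langle X,\nabla\rho(x)\rangle\,d\mu_x=1\quad\text{for almost every }x.$$
Both vectors have length at most $1$. Hence, almost everywhere, $|\nabla\rho|=1$ and $\mu_x$ is the Dirac mass at $\nabla\rho(x)$. The first identity becomes
$$\gamma\operatorname{div}(\psi\nabla\rho)=2c\,\eta(\rho)\,\psi.\tag{16}$$

Now $Z$ and $\zeta$ are smooth functions of $(x,\rho,\nabla\rho)$. We apply interior Schauder theory for equations in divergence form. If $\psi\in C^{k,\alpha}$, then (16) gives $\rho\in C^{k+1,\alpha}$, and then (15) gives $\psi\in C^{k+1,\alpha}$. By induction, both functions are smooth on $M^\circ$.

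Since $|\nabla\rho|=1$, the function $\rho$ has no interior extremum. So in both cases $\rho:M^\circ\to(t_-,t_+)$ is a proper surjective submersion. The flow of $\nu=\nabla\rho$ identifies $M^\circ$ with $(t_-,t_+)\times\Sigma$ and $g$ with $dt^2+g_t$. Here $\Sigma$ is closed, connected and orientable. It is a cross-section, so it admits no metric of positive scalar curvature.

**Step 3: the slices.** Let $A=\frac Hm\mathrm{Id}+B$ be the shape operator of the slices, and put $\kappa=\eta-H$. Primes denote $\partial_t$, and a subscript $t$ refers to $g_t$.

We have $\Delta f-\nabla^2f(\nu,\nu)=\Delta_tf+Hf'$. So the variation in $f$ alone gives $\int(\Delta_tf-\kappa f')\psi=0$, that is, $\Delta_t\psi+\operatorname{div}(\kappa\psi\nu)=0$. By (16),
$$-\gamma\frac{\Delta_t\psi}{\psi}=\gamma\kappa'+2c\eta\kappa.\tag{17}$$

The Riccati, Codazzi and Gauss equations give
$$
\begin{gathered}
\mathrm{Ric}(\nu,\nu)=-H'-|A|^2,\qquad \mathrm{Ric}(\nu,\cdot)|_{T\Sigma}=\operatorname{div}_tA-d_\Sigma H,\\
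\mathrm{Ric}|_{T\Sigma}=\mathrm{Ric}_t-A'-HA,
\end{gathered}\tag{18}
$$
where the last is an identity of endomorphisms. Consequently
$$R-\theta\,\mathrm{Ric}(\nu,\nu)=R_t-\gamma H'-cH^2-(1-\theta)|B|^2.\tag{19}$$
Let $S=R-\theta\,\mathrm{Ric}(\nu,\nu)-cm^2\ge0$. By (4) and (19),
$$S=R_t+\gamma\kappa'+2c\eta\kappa-c\kappa^2-(1-\theta)|B|^2.$$
Using (17), we arrive at the key identity
$$R_t-\gamma\frac{\Delta_t\psi}\psi=P,\qquad P:=S+c\kappa^2+(1-\theta)|B|^2\ge0.\tag{20}$$
We claim that $P=0$ and $R_t=0$ on every slice.

If $m=2$, integration and Gauss–Bonnet give
$$0\ge4\pi\chi(\Sigma)=\int_\Sigma\big(P+\gamma|\nabla^t\log\psi|^2\big).$$
So $P=0$ and $\psi$ is constant on the slice, and the claim follows.

If $m\ge3$, let $u>0$ be a first eigenfunction of the conformal Laplacian $-a_m\Delta_t+R_t$, where $a_m=\frac{4(m-1)}{m-2}>\gamma$. Its eigenvalue $\lambda_1$ is nonpositive, since $\Sigma$ admits no positive scalar curvature. Integration by parts gives $-\int u^2\Delta_t\psi/\psi\le\int|\nabla^tu|^2$. Hence, by (20),
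$$0\ge\lambda_1\int_\Sigma u^2=\int_\Sigma\big(a_m|\nabla^tu|^2+R_tu^2\big)\ge\int_\Sigma\big((a_m-\gamma)|\nabla^tu|^2+Pu^2\big).$$
So $P=0$, $u$ is constant and $\lambda_1=0$. This gives $R_t=0$ and proves the claim.

By Bourguignon's theorem [KW], a scalar-flat metric on a closed manifold admitting no positive scalar curvature is Ricci-flat. We have shown
$$\mathrm{Ric}_t=0,\qquad H=\eta,\qquad S=0,\qquad(1-\theta)B=0.$$

**Step 4: the characterization and its converse.** Consider any metric $dt^2+g_t$ with $\mathrm{Ric}_t=0$, $H=\eta$ and $(1-\theta)B=0$. By (4) and (19), it has $S=0$.

Suppose $\theta<1$. Then $A=-\tan(\omega t)\,\mathrm{Id}$, which is equivalent to the warped form in the theorem. By (18), the mixed Ricci terms vanish and
$$\mathrm{Ric}(\nu,\nu)=m+\frac{m(\omega-1)}{\cos^2(\omega t)},\qquad\mathrm{Ric}|_{T\Sigma}=\Big(m+\frac{\omega-m}{\cos^2(\omega t)}\Big)\mathrm{Id}.$$
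So $\nu$ maximizes $\mathrm{Ric}(e,e)$ among unit vectors, and $(\ast_\theta)$ holds.

Suppose $\theta=1$. Then (18) becomes
$$
\begin{gathered}
\mathrm{Ric}(\nu,\nu)=m+\frac{m(m-1)}{\cos^2(mt)}-|B|^2,\qquad\mathrm{Ric}(\nu,\cdot)|_{T\Sigma}=\operatorname{div}_tB,\\
\mathrm{Ric}|_{T\Sigma}=m\,\mathrm{Id}-B'-\eta B.
\end{gathered}\tag{21}
$$
Since $S=0$, condition $(\ast_1)$ holds exactly when $\nu$ is an eigenvector of $\mathrm{Ric}$ for the largest eigenvalue. By (21), this is equivalent to (3).

**Step 5: tori.** If $n=3$, then $\Sigma$ is an orientable flat surface, hence a torus. If $M$ is overtorical, then $b_1(\Sigma)\ge m$, so each $(\Sigma,g_t)$ is a flat torus by Bochner's theorem.

In either case, view $B$ as a bilinear form, so that $g_t'=\frac{2\eta}mg_t+2B$. The tensor $B$ is trace-free and divergence-free. Differentiating $\mathrm{Ric}_t=0$ at a flat metric therefore gives $\nabla^*\nabla B=0$. So $B$ and $g'_t$ are parallel on each slice. The Levi-Civita connection of $g_t$ is then independent of $t$, and all $g_t$ have constant coefficients in the same linear coordinates. ∎

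**Remark.** For $\theta=1$, the choice $B=0$ satisfies the inequality in (3) strictly. On a torus, every $C^2$-small compactly supported perturbation of the corresponding $G(t)$ that preserves $\det G(t)$ is therefore again extremal. So the extremals under $(\ast_1)$ form an infinite-dimensional family.

## 6. Proofs of the remaining statements

**Proof of Corollary C.** Let $M$ be open with $\operatorname{Lip}\phi\le1/\ell$. Theorem B applies to $\rho=\ell\phi$ and gives $|\nabla\rho|=1$. So $\operatorname{Lip}\phi=1/\ell$, and $M$ is as described there.

Let $M$ be compact of width $d$, and suppose $\omega d>\alpha_-+\alpha_+$. Increasing $\alpha_\pm$ if necessary, we may also assume $\alpha_-+\alpha_+>0$. Put
$$t_\pm=\pm\alpha_\pm/\omega,\qquad\rho=\min\{t_-+\operatorname{dist}(\cdot,\partial_-M),\ t_+\}.$$
Then (C) holds. But $\rho$ is constant near $\partial_+M$, which contradicts $|\nabla\rho|=1$. If $\omega d=\alpha_-+\alpha_+$, the same $\rho$ satisfies (C), and Theorem B describes $M$. Conversely, the metrics of Theorem B attain equality. ∎

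**Proof of Theorem A.** The inequalities in (a) follow from Corollary C with $\theta=1$, for which $\omega=m$. In the compact case the boundary mean curvature is bounded, so suitable $\alpha_\pm<\pi/2$ exist.

Suppose equality holds in (1), so that Theorem B applies. The endomorphism $B'+\eta B$ is trace-free. Hence, by (21), $\mathrm{Ric}\ge m$ holds if and only if $B'+\eta B=0$ and $\mathrm{Ric}(\nu,\nu)\ge m$. With $B_0=B(0)$, this means
$$B(t)=\frac{B_0}{\cos(mt)},\qquad|B_0|^2\le m(m-1).\tag{22}$$

In the situation of (b), $B_0$ is parallel on a flat torus. Choose $g_0$-orthonormal linear coordinates in which $B_0=\operatorname{diag}(mk_1,\dots,mk_m)$. The principal curvatures of the slices are then
$$-\tan(mt)+\frac{mk_i}{\cos(mt)}.$$
Integrating $g_t'=2g_t(A\,\cdot,\cdot)$ gives (2).

Conversely, (21) shows that every metric (2) has $\mathrm{Ric}\ge m$, with $\mathrm{Ric}=m$ exactly when $\sum k_i^2=(m-1)/m$. This proves (b). These Einstein metrics and their compact slabs also prove the optimality claim in (a).

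For (c), assume $\sec\ge1$, so that (22) holds. Let $q$ be an eigenvalue of $B_0$ at some point. Along the normal geodesic through that point, the corresponding principal curvature is $\lambda=-\tan(mt)+q/\cos(mt)$. The plane spanned by $\nu$ and the eigenvector has sectional curvature
$$-\lambda'-\lambda^2=1+\frac{m-1-q^2-(m-2)\,q\sin(mt)}{\cos^2(mt)}.$$
This is at least $1$ for all $|t|<\frac\pi{2m}$. Hence $q^2+(m-2)|q|\le m-1$, that is, $|q|\le1$. The Gauss equation on the minimal slice $t=0$ now gives
$$0=R_0\ge m(m-1)-|B_0|^2\ge m(m-2).$$
So $m=2$, and $B_0$ has eigenvalues $\pm1$. The metric (2) becomes
$$dt^2+2\sin^2\!\big(t+\tfrac\pi4\big)dx_1^2+2\cos^2\!\big(t+\tfrac\pi4\big)dx_2^2,$$
which is Zhu's model. ∎

**Proof of Corollary D.** Let $r$ be smaller than the focal radius. Pull back the metric to $T^{n-1}\times[-r,r]$ by the normal exponential map. This band is narrow and has width $2r$, so $2r<\pi/m$ by Theorem A.

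The product of a round $2$-sphere of curvature $m^2$ with a flat $T^{n-2}$ satisfies $(\ast_1)$. In it, the product of the equator with $T^{n-2}$ has focal radius exactly $\frac{\pi}{2m}$.

Finally, a closed hypersurface of the unit sphere with principal curvatures $\lambda_i$ has focal radius $\operatorname{arccot}(\max|\lambda_i|)$. This gives the last assertion. ∎
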